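\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\G}{{\mathbb{G}}}
\newcommand{\la}{\lambda}

\begin{document}

\title[A determinant and the Green function]{A determinant and the Green function of the spectral ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thomas, Trao and Zwonek showed that the Green function of the spectral ball descends to that of the symmetrized polydisk if the pole is cyclic, and gave estimates separating the two functions if it is not. We give a short proof of their theorem. The estimates are obtained by evaluating the single function $\log|\det(\la I-M)|$ on a diagonal perturbation of the pole. The argument also improves the exponent in their lower bound, and the new exponent is exact along this perturbation.
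\end{abstract}

\maketitle

\section{Introduction and statement of results}

Write $\mathcal M_n$ for the space of complex $n\times n$ matrices and $sp(M)$ for the set of eigenvalues of $M\in\mathcal M_n$. The \emph{spectral ball} $\Omega_n$ consists of the matrices whose eigenvalues all lie in the open unit disk. The expansion
$$
P_M(t):=\det(tI-M)=t^n+\sum_{j=1}^n(-1)^j\sigma_j(M)t^{n-j}
$$
defines a polynomial map $\sigma=(\sigma_1,\dots,\sigma_n)$, which sends $\Omega_n$ onto a bounded domain $\G_n\subset\C^n$, the \emph{symmetrized polydisk}.

\begin{defn}
Let $p$ be a point of a domain $D$. A \emph{candidate at $p$} is a negative plurisubharmonic function $u$ on $D$ (possibly $u\equiv-\infty$) such that $u(z)\le\log\|z-p\|+O(1)$ as $z\to p$. The \emph{Green function} $g_D(p,\cdot)$ is the supremum of all candidates at $p$.
\end{defn}

We use two basic properties of $g_D$ (see e.g.\ \cite{JP}):
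\begin{gather}
\label{contr}
g_{D'}(F(p),F(z))\le g_D(p,z)\quad\mbox{for holomorphic } F:D\to D',\\
\label{pole}
g_D(p,z)\le\log\|z-p\|+O(1)\quad\mbox{as } z\to p.
\end{gather}
The first holds because candidates pull back to candidates. The second is the Schwarz lemma in a small ball centered at $p$.

Given $V\in\Omega_n$ and $\la\in sp(V)$, consider the Jordan blocks of $V$ with eigenvalue $\la$. Let $d(\la)$ be their number, $m(\la)$ the size of the largest one, and $n(\la)$ the sum of their sizes. Clearly
\begin{equation}
\label{blocks}
n(\la)\le d(\la)\,m(\la).
\end{equation}
The matrix $V$ is \emph{cyclic} if it is similar to the companion matrix of $P_V$, or equivalently if $m(\la)=n(\la)$ for all $\la\in sp(V)$. Otherwise it is \emph{derogatory}.

Here is the main theorem of Thomas, Trao and Zwonek \cite[Theorem 1.4]{TTZ}, in a slightly stronger form: the middle term of \eqref{lower} does not appear in their statement.

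\begin{theorem}
\label{main}
Let $V\in\Omega_n$.
\begin{enumerate}
\item
If $V$ is cyclic, then $g_{\Omega_n}(V,M)=g_{\G_n}(\sigma(V),\sigma(M))$ for all $M\in\Omega_n$.
\item
For each $\la\in sp(V)$ there is a nonzero $X\in\mathcal M_n$ such that, as $\zeta\to0$,
\begin{gather}
\label{lower}
g_{\Omega_n}(V,V+\zeta X)\ge\frac{n(\la)}{d(\la)}\log|\zeta|+O(1)\ge m(\la)\log|\zeta|+O(1),\\
\label{upper}
g_{\G_n}(\sigma(V),\sigma(V+\zeta X))\le n(\la)\log|\zeta|+O(1).
\end{gather}
\end{enumerate}
\end{theorem}

For derogatory $V$ we can pick $\la$ with $m(\la)<n(\la)$, so the identity in (1) characterizes cyclic poles.

In \cite{TTZ}, part (1) is deduced from a general theorem of Jarnicki and Pflug and a computation of the rank of $d\sigma$. Part (2) is first proved for nilpotent $V$, using the orders of vanishing of all the $\sigma_j$ found in \cite{TT}, a bound on the roots of a polynomial, and Vesentini's theorem on the spectral radius. The general case then requires a M\"obius transformation, a holomorphic splitting of $\C^n$ into spectral subspaces, and a localization of the Green function. Another route to a lower bound with exponent $m(\la)$ is offered by Bharali's minimal Blaschke product \cite{Bh} (see also \cite[Section 5]{Ja}); it too relies on Vesentini's theorem.

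None of these tools is needed below. The point is that $\det(\la I-M)$ is bounded on the whole of $\Omega_n$ and vanishes to order at least $d(\la)$ at $V$. It therefore gives a global candidate, whatever the other eigenvalues of $V$ may be.

The individual ingredients are known. The vanishing of this determinant was used by Nikolov, Thomas and Zwonek \cite[Section 4]{NTZ} to study the rank of $d\sigma$, and by Nikolov and Thomas \cite[Lemma 2]{NT} to study the Lempert function. A direction $X$ whose eigenvalues are roots of unity already occurs in \cite{TTZ}. For part (1) we combine an argument of Edigarian and Zwonek \cite[Lemma 13 and Proposition 15]{EZ}, reproduced as Lemma \ref{fiber}, with lifting by companion matrices, which goes back to Agler and Young \cite{AY}. What this note adds is the use of the determinant as a candidate, tested in a diagonal direction, and the resulting exponent.

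Sections \ref{cyc} and \ref{der} contain the whole proof of Theorem \ref{main}. Section \ref{sharp} is a complement, which shows that the estimates cannot be improved for our $X$.

\begin{prop}
\label{exact}
For the matrix $X$ of Section \ref{der}, the first inequality in \eqref{lower} and the inequality \eqref{upper} are equalities, up to bounded terms.
\end{prop}

\section{Proof of Theorem \ref{main}(1): the cyclic case}
\label{cyc}

\begin{lemma}
\label{fiber}
If $V,M,M'\in\Omega_n$ and $\sigma(M)=\sigma(M')$, then $g_{\Omega_n}(V,M)=g_{\Omega_n}(V,M')$.
\end{lemma}

\begin{proof}
Let $\Delta$ be a diagonal matrix with $\sigma(\Delta)=\sigma(M)$. Since $M$ can be triangularized with its eigenvalues in any order, and every invertible matrix is an exponential, we have $M=e^B(\Delta+T)e^{-B}$ with $T$ strictly upper triangular. The entire curve $\zeta\mapsto e^{\zeta B}(\Delta+\zeta T)e^{-\zeta B}$ lies in $\Omega_n$ and joins $\Delta$ to $M$. A negative subharmonic function on $\C$ is constant, so $u(M)=u(\Delta)$ for every candidate $u$. Likewise $u(M')=u(\Delta)$.
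\end{proof}

For $s\in\G_n$, let $C(s)$ be the companion matrix with $\sigma(C(s))=s$; it is an affine function of $s$. If $V$ is cyclic, then $V=QC(\sigma(V))Q^{-1}$ for some invertible $Q$. Thus $F(s):=QC(s)Q^{-1}$ maps $\G_n$ holomorphically into $\Omega_n$, with $\sigma\circ F=\mathrm{id}$ and $F(\sigma(V))=V$. Applying in turn \eqref{contr} for $\sigma$, Lemma \ref{fiber}, and \eqref{contr} for $F$, we get
\begin{align*}
g_{\G_n}(\sigma(V),\sigma(M))&\le g_{\Omega_n}(V,M)\\
&=g_{\Omega_n}(V,F(\sigma(M)))\le g_{\G_n}(\sigma(V),\sigma(M)).
\end{align*}
This proves (1). \qed

\section{Proof of Theorem \ref{main}(2): the two estimates}
\label{der}

Put $k=n(\la)$ and $d=d(\la)$, so that $P_V(t)=(t-\la)^kR(t)$ with $R(\la)\neq0$. Conjugations are linear automorphisms of $\Omega_n$ that preserve $\sigma$. We may therefore take $V$ in upper triangular Jordan form, with the blocks for $\la$ coming first. Set
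$$
X:=\operatorname{diag}(1,\omega,\dots,\omega^{k-1},0,\dots,0),\qquad\omega:=e^{2\pi i/k}.
$$
The matrix $V+\zeta X$ is triangular. Hence it lies in $\Omega_n$ for $|\zeta|<1-|\la|$, and
\begin{equation}
\label{char}
P_{V+\zeta X}(t)=\big((t-\la)^k-\zeta^k\big)R(t)=P_V(t)-\zeta^kR(t).
\end{equation}
In particular $\sigma(V+\zeta X)=\sigma(V)+O(|\zeta|^k)$, and \eqref{upper} follows from \eqref{pole}.

For \eqref{lower}, consider the plurisubharmonic function
$$
u(M):=\frac1d\log\frac{|\det(\la I-M)|}{2^n}.
$$
It is negative on $\Omega_n$, because there the eigenvalues of $\la I-M$ have modulus less than $2$. The matrix $\la I-V$ has $d$ zero columns, one for each Jordan block of $\la$. Since the determinant is linear in each column, $\det(\la I-M)=O(\|M-V\|^d)$ as $M\to V$. So $u$ is a candidate at $V$. Taking $t=\la$ in \eqref{char}, we obtain
$$
g_{\Omega_n}(V,V+\zeta X)\ge u(V+\zeta X)=\frac kd\log|\zeta|+\frac1d\log\frac{|R(\la)|}{2^n}.
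$$
Finally, $k/d\le m(\la)$ by \eqref{blocks} and $\log|\zeta|<0$, which gives the second inequality in \eqref{lower}. \qed

\begin{rem}
In \cite[Section 3]{TTZ}, where $V$ is nilpotent, only the spectrum of $X$ is prescribed, and the computation is made for $\sigma(\zeta X)$. Passing to $\sigma(V+\zeta X)$ needs more, and this is why we take $X$ diagonal. For example, in $\mathcal M_3$ with matrix units $E_{ij}$, let $V=E_{12}$ and $X=E_{21}+E_{32}+E_{13}$. The eigenvalues of $X$ are the cube roots of unity, yet $\sigma_2(V+\zeta X)=-\zeta$.
\end{rem}

\section{Proof of Proposition \ref{exact}}
\label{sharp}

We keep the notation of Section \ref{der}. By \eqref{char}, $\sigma(V+\zeta X)-\sigma(V)=\zeta^kw$ for a fixed vector $w\neq0$. The function $s\mapsto\log(\|s-\sigma(V)\|/\operatorname{diam}\G_n)$ is a candidate at $\sigma(V)$, so \eqref{upper} is an equality.

The upper left $k\times k$ corner of $V-\la I$ has $d-1$ zeros on its superdiagonal, at the places where one Jordan block ends and the next begins. Let $Y\in\mathcal M_n$ have entries $1$ at these places and at position $(k,1)$, and $0$ elsewhere. The same corner of $V+\eta Y-\la I$ is then a weighted cyclic shift whose weights have product $\eta^d$. Hence
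$$
P_{V+\eta Y}(t)=\big((t-\la)^k-\eta^d\big)R(t).
$$
Given a small $\zeta$, choose $\eta$ with $\eta^d=\zeta^k$. Then $\sigma(V+\eta Y)=\sigma(V+\zeta X)$ by \eqref{char}, so Lemma \ref{fiber} and \eqref{pole} give
$$
g_{\Omega_n}(V,V+\zeta X)=g_{\Omega_n}(V,V+\eta Y)\le\log|\eta|+O(1)=\frac kd\log|\zeta|+O(1).
$$
This is the reverse of the first inequality in \eqref{lower}. \qed

\begin{rem}
The inequality \eqref{blocks} is strict unless all the Jordan blocks for $\la$ have the same size. So only in that case is $m(\la)$ the true exponent along $V+\zeta X$.
\end{rem}

\end{document}
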